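\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}

\title[Dominant pull-back maps]{Dominant pull-back maps between moduli spaces \\ of connections on curves}
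\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite cover of curves induces a map between moduli spaces of irreducible meromorphic connections with fixed determinant and formal types. We determine when this map is dominant, for moduli spaces of positive dimension, in every rank and genus and with arbitrary irregular singularities. In dimension greater than two there are exactly three families of examples, all of rank two and degree two. In dimension two we give a local criterion. For regular singularities we deduce that the degree of the cover is at most four, unless the projective monodromy is virtually abelian. As an application, we classify the dominant pull-back maps between moduli spaces of parabolic bundles of dimension at least two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f\colon X\to Y$ be a morphism of degree $n\geq 2$ between smooth connected projective curves over $\C$. Pulling back by $f$ sends connections, local systems and parabolic bundles on $Y$ to objects of the same kind on $X$. Usually only very special objects arise in this way, but there are remarkable exceptions. A general flat $\mathrm{SL}_2$-bundle on a curve of genus two descends to the hyperelliptic quotient, and this is the basis of the explicit description of the moduli space in \cite{heuloray}. Rank two objects on an elliptic curve descend in the same way when there is one puncture \cite{loray}, or two punctures with equal exponents \cite{vargas}, \cite{lorayramirez}. Two covers between rational curves account for the quadratic and quartic transformations of the sixth Painlev\'e equation (see \cite{kitaev} and \cite{tos}).

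In rank two and for logarithmic poles, such constructions were classified by Diarra and Loray \cite{diarraloray} from the point of view of isomonodromic deformations. To our knowledge, it has not been determined which of these coincidences persist, and which new ones appear, in higher rank or in the presence of irregular singularities. We answer this question.

Let $\mE$ be a meromorphic connection of rank $r\geq2$ on $Y$. Its \emph{formal type} $\mE_y$ at a point $y$ is the induced differential module over the field of formal Laurent series. For such a module $M$, let $\sEnd\,M=M^\vee\otimes M$, let $\End M$ be the space of horizontal endomorphisms, and let $\irr$ denote the irregularity. We put
\begin{equation}\label{eq:d}
\delta(M)=\irr(\sEnd\,M)+r^2-\dim\End M,\qquad
d(\mE)=(r^2-1)(2g_Y-2)+\sum_{y\in Y}\delta(\mE_y).
\end{equation}
If $\mE$ is irreducible, $d(\mE)$ is the dimension of its space of deformations with fixed determinant and formal types, and it is an even number. Pull-back is injective on first order deformations. We therefore say that the pair $(f,\mE)$ is \emph{dominant} if $f^*\mE$ is irreducible and $d(f^*\mE)=d(\mE)$. For regular singularities, this means that pull-back is a local isomorphism at $\mE$ between the two relative character varieties, so that it dominates a component of the target.

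Our first result says that the dimension grows linearly with the degree, at a rate which is bounded below independently of the singularities.

\begin{thmx}\label{th:growth}
For every $f$ and $\mE$ as above, we have
\[
d(f^*\mE)\ \geq\ n\Big(1-\frac1{r^2}\Big)\big(d(\mE)-2\big).
\]
If $g_Y\geq1$, the factor $d(\mE)-2$ can be replaced by $d(\mE)$.
\end{thmx}

Equality is attained in every rank. To state the classification, we need names for some formal types. A point $y$ is \emph{scalar} if $\mE_y$ is a direct sum of copies of a single module of rank one. Nonsingular points are scalar. In rank two, $y$ is a \emph{cone point of order} $k\in\{2,3,\ldots,\infty\}$ if $\mE_y$ is a rank one twist of a regular module whose monodromy has order $k$ in $\PGL_2(\C)$. It is a \emph{Bessel point} if $\mE_y$ is irreducible and $\irr(\sEnd\,\mE_y)=1$, as for the equation $zv''=v$ at infinity.

\begin{thmx}\label{th:large}
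Suppose that $f^*\mE$ is irreducible and $d(\mE)>2$. Then $(f,\mE)$ is dominant if, and only if, $r=n=2$, $Y\cong\P^1$, and one of the following holds.
\begin{itemize}
\item[(I)] $X$ has genus two. The non-scalar points of $\mE$ are the six branch points, and they are cone points of order two. Here $d(\mE)=6$.
\item[(II)] $X$ has genus one. The non-scalar points of $\mE$ are the four branch points, which are cone points of order two, and one further cone point of arbitrary order. Here $d(\mE)=4$.
\item[(III)] $X$ has genus one. The non-scalar points of $\mE$ are the four branch points. Three are cone points of order two, and the fourth is a Bessel point. Here $d(\mE)=4$.
\end{itemize}
\end{thmx}

Cases (I) and (II) are the known ones, and (III) is a confluent form of (II). In particular, a cover $\P^1\to\P^1$ never induces a dominant map in dimension greater than two. Thus the quadratic transformation of Painlev\'e VI has no analogue given by pull-back for Garnier systems in several variables, or for any other isomonodromy system of higher order on $\P^1$.

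Examples of higher rank do exist in dimension two. Let $s_y$ be the number of $\zeta\in\C^*$ such that $\mE_y$ is isomorphic to its twist by the regular rank one module with monodromy $\zeta$. Let $e_x$ be the ramification index of $f$ at $x$.

\begin{thmx}\label{th:two}
Suppose that $f^*\mE$ is irreducible and $d(\mE)=2$. Then $(f,\mE)$ is dominant if, and only if, $Y\cong\P^1$ and one of the following holds.
\begin{itemize}
\item[(IV)] $r=n=2$ and $X$ has genus one. The non-scalar points of $\mE$ are the four branch points. They are cone points, and exactly three have order two.
\item[(V)] $X\cong\P^1$, and $e_x$ divides $s_{f(x)}$ for every $x\in X$.
\end{itemize}
In case \textup{(V)}, if $\mE$ has regular singularities and its projective monodromy group is not virtually abelian, then $n\leq4$.
\end{thmx}

Case (IV) is that of Lam\'e connections. In the last assertion the degrees $2$, $3$ and $4$ all occur, and the hypothesis on the monodromy cannot be dropped. We do not prove a bound on $n$ in case (V) for irregular connections. Nor do we treat rigid connections, those with $d(\mE)=0$. For them there are no moduli, and the question becomes that of algebraic transformations of special functions.

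Finally, we turn to parabolic bundles. Their pull-back is the usual one, followed by elementary transformations at the ramification points.

\begin{thmx}\label{th:parabolic}
Let $\Phi\colon\mB\to\mB'$ be the pull-back map between moduli spaces of semistable parabolic bundles with fixed determinant on $Y$ and on $X$, of any rank and with any weights. Suppose that $\mB'$ contains stable points and $\dim\mB'\geq2$. Then $\Phi$ is dominant if, and only if, we are in case \textup{(I)} or \textup{(II)}. The target is then $\P^3$ or $\P^1\times\P^1$, respectively.
\end{thmx}

The proofs rest on a local formula for the change of $\delta$ under ramification, in which the correction term is a sum of squares. The formula shows that dominance requires many symmetric formal types, and also that each of them contributes a lot to the dimension. The bound $n\leq4$ needs a further argument, an equivariant form of the reduction procedure of Katz \cite{katzrigid} and Kostov \cite{kostov}.

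\section{Formal types and moduli spaces}\label{sec:prelim}

This Section collects what we need about formal differential modules and deformations of connections.

\subsection{Formal differential modules}

We work with differential modules over $\C((z))$, and we write $[e]$ for the cover $z=w^e$. Let $U_k$ be the regular module whose monodromy is a unipotent Jordan block of size $k$. Let $L_\zeta$ be the regular module of rank one with monodromy $\zeta$.

By the Levelt--Turrittin theorem (see \cite[Chapter 3]{vdps}), every module $M$ is a direct sum of modules $N\otimes U_k$ with $N$ irreducible, in a unique way up to isomorphism. Moreover, an irreducible module of rank $m$ is the direct image by $[m]$ of a module of rank one. The dimension of $\Hom(N\otimes U_k,N'\otimes U_l)$ is $\min(k,l)$ if $N\cong N'$, and zero otherwise.

Define the \emph{multiplicity vector} $a=a(M)$ by
\[
a(N,j)=\#\{\text{summands } N\otimes U_k \text{ of } M \text{ with } k\geq j\},\qquad j\geq 1.
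\]
This vector determines $M$. For the standard scalar product, we have
\begin{equation}\label{eq:hom}
\dim\Hom(M,M')=\langle a(M),a(M')\rangle,\qquad \sum_{N,j}a(N,j)\rk N=\rk M.
\end{equation}

\begin{lemma}\label{lem:min}
Let $M$ have rank $r\geq 2$. If $M$ is scalar, then $\delta(M)=0$. Otherwise, $\delta(M)\geq2r-2$.
\end{lemma}

\begin{proof}
The first assertion is clear. If $M$ is not scalar, the entries of $a(M)$ are at most $r-1$ and their sum is at most $r$. Hence $\dim\End M=|a|^2\leq(r-1)^2+1$.
\end{proof}

\begin{lemma}\label{lem:ranktwo}
Let $M$ be a non-scalar module of rank two.
\begin{enumerate}
\item We have $\delta(M)=2$ if, and only if, $\sEnd\,M$ is regular. This happens exactly when $M$ is a cone point.
\item We have $M\cong M\otimes L_{-1}$ if, and only if, $M$ is a cone point of order two or $M$ is irreducible. In the second case $\delta(M)\geq4$, with equality exactly for Bessel points.
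\end{enumerate}
\end{lemma}

\begin{proof}
If $M$ is reducible, it is $L\otimes U_2$, or $L\oplus L'$ with $L\not\cong L'$. Then $\delta(M)=\irr(\sEnd\,M)+2$, and the irregularity vanishes exactly for cone points. Such a module is invariant under $L_{-1}$ precisely when it has the form $L\oplus(L\otimes L_{-1})$.

If $M$ is irreducible, then $M=[2]_*N$, so $M$ is invariant under $L_{-1}$. The module $N$ is not isomorphic to its conjugate $N'$ under $w\mapsto-w$. Since $N$ and $N'$ have the same residue, $N^\vee\otimes N'$ is irregular. Hence $\irr(\sEnd\,M)\geq1$, and $\delta(M)=\irr(\sEnd\,M)+3$.
\end{proof}

\subsection{Deformations}

For a meromorphic connection $\mF$ on $Y$, we denote by $H^i(Y,\mF)$ the de Rham cohomology of its middle extension. For regular singularities, this is the cohomology of $j_*$ of the local system of horizontal sections, where $j$ is the inclusion of the nonsingular locus. The Euler--Poincar\'e formula (see \cite{deligne} and \cite[Section 2.9]{katzesde}) reads
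\begin{equation}\label{eq:EP}
\chi(Y,\mF)=(2-2g_Y)\rk\mF-\sum_{y}\big(\irr\mF_y+\rk\mF-\dim\mF_y^{\nabla}\big).
\end{equation}

Let $\mE$ be irreducible, and let $\sEnd^0\mE$ be the connection of traceless endomorphisms. Its cohomology vanishes in degrees $0$ and $2$, so \eqref{eq:EP} gives
\[
d(\mE)=\dim H^1(Y,\sEnd^0\mE).
\]
Poincar\'e duality and the trace form make this space symplectic, so $d(\mE)$ is even. It is the space of first order deformations of $\mE$ preserving the determinant and the formal types (see \cite{blochesnault} and \cite{arinkin}). For regular singularities, it is the tangent space to the smooth variety of irreducible local systems with given determinant and local conjugacy classes. When $Y\cong\P^1$, it coincides with $H^1(Y,\sEnd\,\mE)$.

The trace exhibits $\mF$ as a direct summand of $f_*f^*\mF$. Hence the map $H^1(Y,\mF)\to H^1(X,f^*\mF)$ is injective. If $f$ is Galois, its image is the space of invariants. In particular, when $f^*\mE$ is irreducible we have $d(f^*\mE)\geq d(\mE)$, with equality exactly when pull-back is bijective on first order deformations.

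\section{The dimension of a pull-back}\label{sec:dimension}

Here we compute $d(f^*\mE)$ and prove Theorem \ref{th:growth}. No irreducibility is needed in this Section: $d$ is simply the number defined by \eqref{eq:d}.

\subsection{The local formula}

Let $M$ be a formal module of rank $r$. The numbers $\zeta$ with $M\otimes L_\zeta\cong M$ form a group. Taking determinants, we see that this is the group of $s$-th roots of unity for a divisor $s=s(M)$ of $r$. Set
\[
\lambda_e(M)=e\dim\End M-\dim\End([e]^*M).
\]

\begin{proposition}\label{prop:local}
For every $e\geq1$, we have
\begin{equation}\label{eq:local}
\delta([e]^*M)=e\,\delta(M)-(e-1)r^2+\lambda_e(M).
\end{equation}
Moreover:
\begin{enumerate}
\item $\lambda_e(M)\geq e-\gcd(e,s)$, and $\lambda_e(M)=0$ if, and only if, $e$ divides $s$.
\item $\delta(M)\geq r^2(1-1/s)$, with equality if, and only if, $[s]^*M$ is scalar.
\end{enumerate}
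\end{proposition}

\begin{proof}
Pull-back by $[e]$ multiplies irregularities by $e$, which gives \eqref{eq:local}.

We have $[e]_*[e]^*M=\bigoplus_{\zeta^e=1}M\otimes L_\zeta$. Twisting by $L_\zeta$ permutes the irreducible modules, so it acts on multiplicity vectors by an isometry $a\mapsto\zeta a$. By adjunction and \eqref{eq:hom},
\[
\lambda_e(M)=\sum_{\zeta^e=1}\big(|a|^2-\langle a,\zeta a\rangle\big)=\sum_{\zeta^e=1}\tfrac12\,|a-\zeta a|^2 .
\]
Each term is a nonnegative integer, and it vanishes exactly when $\zeta^s=1$. This proves (1).

For $e=s$, formula \eqref{eq:local} becomes $\delta([s]^*M)=s\,\delta(M)-(s-1)r^2$. Assertion (2) now follows from Lemma \ref{lem:min}.
\end{proof}

\subsection{The global formula}

For $x\in X$, we write $\lambda_x=\lambda_{e_x}(\mE_{f(x)})$. This number vanishes when $f$ is unramified at $x$.

\begin{proposition}\label{prop:global}
We have
\begin{equation}\label{eq:global}
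d(f^*\mE)=n\,d(\mE)-\sum_{x\in X}(e_x-1-\lambda_x).
\end{equation}
If $Y\cong\P^1$, this can be written as
\begin{equation}\label{eq:rational}
d(f^*\mE)-2=n\big(d(\mE)-2\big)-2g_X+\sum_{x\in X}\lambda_x .
\end{equation}
\end{proposition}

\begin{proof}
Let $R=\sum_x(e_x-1)$. Summing \eqref{eq:local} over $X$, we get
\[
\sum_x\delta\big((f^*\mE)_x\big)=n\sum_y\delta(\mE_y)-r^2R+\sum_x\lambda_x .
\]
Add $r^2-1$ times the Riemann--Hurwitz formula $2g_X-2=n(2g_Y-2)+R$ to obtain \eqref{eq:global}. For $g_Y=0$ we have $R=2g_X-2+2n$, which gives \eqref{eq:rational}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growth}]
Set $\sigma=\sum_y(1-1/s_y)$. This sum is finite, since $s_y=1$ at scalar points. Let $y=f(x)$ and $c=\gcd(e_x,s_y)$. By Proposition \ref{prop:local}(1),
\[
e_x-1-\lambda_x\leq c-1=c\Big(1-\frac1c\Big)\leq e_x\Big(1-\frac1{s_y}\Big).
\]
Together with \eqref{eq:global} and Proposition \ref{prop:local}(2), this gives
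\begin{equation}\label{eq:sigma}
d(f^*\mE)\geq n\big(d(\mE)-\sigma\big),\qquad \sum_y\delta(\mE_y)\geq r^2\sigma .
\end{equation}
If $g_Y\geq1$, the second inequality implies $\sigma\leq d(\mE)/r^2$. If $g_Y=0$, then $\sum_y\delta(\mE_y)=d(\mE)-2+2r^2$, and it implies $\sigma\leq2+(d(\mE)-2)/r^2$. In both cases we conclude by substituting in the first inequality.
\end{proof}

\begin{remark}
Consider a Fuchsian group uniformizing a sphere with $2r+2r^2$ orbifold points of order $r$. Let $\mE$ be given by the $(r-1)$-st symmetric power of a linear lift of this representation to the punctured sphere. Let $f$ be a cyclic cover of degree $r$, totally ramified at these points and unramified elsewhere. At each of them we have $e_x=s_y=r$, and the pull-back is scalar. All the inequalities above are then equalities. The connection $f^*\mE$ is irreducible, because Fuchsian lattices are Zariski dense in $\PGL_2(\C)$.
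\end{remark}

\section{Dominant pairs of dimension at least four}\label{sec:large}

This Section contains the proof of Theorem \ref{th:large}. We write $d=d(\mE)$.

\subsection{The classification}

\begin{proposition}\label{prop:reduction}
Let $(f,\mE)$ be dominant with $d>0$. Then $Y\cong\P^1$. If $d>2$, then $n=2$.
\end{proposition}

\begin{proof}
If $g_Y\geq1$, Theorem \ref{th:growth} gives $d\geq\frac32d$, which is false. If $d>2$, then $d\geq4$ since $d$ is even. Hence $d-2\geq d/2$, and Theorem \ref{th:growth} gives $d\geq\frac38nd$. Thus $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:large}]
By Proposition \ref{prop:reduction}, we may assume that $f$ is a double cover of $\P^1$. Let $B$ be its branch locus, which has $2g_X+2$ points. By \eqref{eq:global}, the pair is dominant if, and only if,
\begin{equation}\label{eq:double}
d=\sum_{y\in B}\big(1-\lambda_2(\mE_y)\big).
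\end{equation}
We also have
\begin{equation}\label{eq:total}
\sum_{y\in Y}\delta(\mE_y)=d+2r^2-2 .
\end{equation}
In cases (I), (II) and (III), Lemma \ref{lem:ranktwo} shows that $\lambda_2$ vanishes at every branch point and that $d=|B|$. These pairs are therefore dominant.

Conversely, assume \eqref{eq:double}. Let $P\subset B$ be the set of branch points where $\lambda_2$ vanishes, and let $p=|P|$. The points of $B\setminus P$ contribute nonpositive terms to \eqref{eq:double}, and a scalar branch point contributes $1-r^2$. In particular $p\geq d\geq4$. For $y\in P$ the number $s_y$ is even. Hence $r$ is even, and by \eqref{eq:local},
\begin{equation}\label{eq:half}
\delta(\mE_y)=\tfrac12r^2+\tfrac12\,\delta([2]^*\mE_y)\qquad\text{for } y\in P.
\end{equation}
Now \eqref{eq:total} gives $\frac12pr^2\leq p+2r^2-2$, that is,
\[
(p-4)(r^2-2)\leq4 .
\]
So either $p=4$, or $r=2$ and $p\in\{5,6\}$.

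\emph{The case $p=6$.} By \eqref{eq:total} and \eqref{eq:half}, we have $d+6\geq12$. Since $d\leq p$, equality holds. Thus the points of $P$ have $\delta=2$, and all other points are scalar. By Lemma \ref{lem:ranktwo}, the points of $P$ are cone points of order two. Equation \eqref{eq:double} forces $B=P$. This is case (I).

\emph{The case $p=5$.} Here $d=4$, and \eqref{eq:total} again shows that every point outside $P$ is scalar. Equation \eqref{eq:double} becomes $4=5-3\,|B\setminus P|$, which is impossible.

\emph{The case $p=4$.} Here $d=4$, and no point of $B\setminus P$ is scalar. Equations \eqref{eq:total} and \eqref{eq:half} give
\[
\tfrac12\sum_{y\in P}\delta([2]^*\mE_y)+\sum_{y\notin P}\delta(\mE_y)=2 .
\]
By Lemma \ref{lem:min}, a point which contributes to the left-hand side contributes at least $r-1$. Since $r$ is even, we get $r=2$. There is then at most one non-scalar point outside $P$. As $|B|$ is even, it follows that $B=P$.

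We now have $\sum_y\delta(\mE_y)=10$, and each point of $P$ has $\delta=2$ or $\delta\geq4$ by Lemma \ref{lem:ranktwo}. If all four have $\delta=2$, there is one further point with $\delta=2$, and we are in case (II). Otherwise one of them has $\delta=4$, the other three have $\delta=2$, and we are in case (III).
\end{proof}

\subsection{Existence of the three families}

Linear lifts of Fuchsian groups of genus zero and signatures $(2,2,2,2,2,2)$ and $(2,2,2,2,\infty)$ give connections of types (I) and (II). Their pull-backs are irreducible by Zariski density. For the remaining type we use an explicit equation.

\begin{proposition}
Let $X$ be an elliptic curve with uniformizing coordinate $u$ and Weierstrass function $\wp$. The equation $v''=\wp(u)^2\,v$ defines an irreducible connection on $X$. It is the pull-back by $\wp\colon X\to\P^1$ of a connection of type \textup{(III)}.
\end{proposition}

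\begin{proof}
The equation is invariant under $u\mapsto-u$, so it descends to $\P^1$. At the three finite branch points the exponents are $0$ and $\frac12$. At $u=0$ the formal solutions have exponential factors $e^{\pm1/u}$, and the involution exchanges them. Hence the formal type at $\infty\in\P^1$ is irreducible. The irregularity of its endomorphism module is $2$ after pull-back, so it equals $1$. Thus $\infty$ is a Bessel point.

A subconnection of rank one on $X$ would give an elliptic function $h$ with $h'+h^2=\wp^2$. Since $\wp^2=u^{-4}+O(1)$, we would have $h=\pm u^{-2}+u^{-1}+O(1)$ at the origin. Every other pole of $h$ would be simple with residue $1$. This contradicts the residue theorem.
\end{proof}

\section{Dominant pairs of dimension two}\label{sec:two}

We now prove Theorem \ref{th:two}. We first establish the criterion. Then we study the finite groups which act trivially on a two-dimensional deformation space, and we deduce the bound on the degree.

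\subsection{The criterion}

\begin{proposition}\label{prop:criterion}
Suppose that $f^*\mE$ is irreducible and $d(\mE)=2$. Then $(f,\mE)$ is dominant if, and only if, $Y\cong\P^1$ and \textup{(IV)} or \textup{(V)} holds.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:reduction} we may assume $Y\cong\P^1$. By \eqref{eq:rational}, dominance is equivalent to
\begin{equation}\label{eq:lambda}
\sum_x\lambda_x=2g_X .
\end{equation}
For $g_X=0$ this is condition (V), by Proposition \ref{prop:local}(1). For $g_X\geq2$ we have $d(f^*\mE)\geq6$, so the pair is not dominant.

Suppose that $g_X=1$ and that the pair is dominant. Then $\sum_x\delta((f^*\mE)_x)=2$. By Lemmas \ref{lem:min} and \ref{lem:ranktwo}, we have $r=2$, and $f^*\mE$ has a single non-scalar point $x_0$, which is a cone point. Hence $\sEnd\,\mE$ is regular everywhere. Since $\sum_y\delta(\mE_y)=8$, the non-scalar points of $\mE$ are four cone points.

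Over a scalar point we have $\lambda_x=4(e_x-1)$. Over a cone point of order $k$ we have
\begin{equation}\label{eq:cone}
\lambda_x=\begin{cases}2e_x-4&\text{if $k$ is finite and divides $e_x$,}\\ 2e_x-2&\text{otherwise,}\end{cases}
\end{equation}
and the second alternative occurs only for $x=x_0$. All these numbers are even. By \eqref{eq:lambda}, there is one point $x_1$ with $\lambda_{x_1}=2$, and $\lambda_x=0$ elsewhere. Therefore $f$ is unramified over the scalar points. A point $x\neq x_1$ over a cone point satisfies either $e_x=k=2$, or $e_x=1$ and $x=x_0$. There are two possibilities for $x_1$.
\begin{itemize}
\item $e_{x_1}=2$ and $k\neq2$. Then $x_1=x_0$, and the fiber through $x_1$ contains no other point. Hence $n=2$, and the other three cone points are branch points of order two. This is case (IV).
\item $e_{x_1}=k=3$. Then the fiber through $x_1$ is $\{x_1\}$ or $\{x_1,x_0\}$, so $n=3$ or $n=4$. If $n=3$, the fiber over each of the other three cone points contains an unramified point, although only $x_0$ is available. If $n=4$, the monodromy of $f$ expresses a $3$-cycle as a product of three double transpositions. This is impossible, because the latter lie in the Klein four-group.
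\end{itemize}
Conversely, in case (IV), formula \eqref{eq:cone} shows that \eqref{eq:lambda} holds.
\end{proof}

\subsection{The root system}\label{sub:roots}

For the rest of this Section all singularities are regular, and we identify connections with local systems. Let $V$ be a local system of rank at least two on $\P^1\setminus S$, with $S$ finite. Its multiplicity vectors $a_z$, for $z\in S$, are indexed by pairs $(\xi,j)$, where $\xi$ is an eigenvalue of the local monodromy.

Let $I$ be the set of pairs $(\xi,j)$ such that $\xi$ is an eigenvalue at some point of $S$ and $1\leq j\leq\rk V$. Order it as $i_1,\ldots,i_w$, with $(\xi,j)$ before $(\xi,j+1)$. Let $\Lambda$ be the lattice of tuples $\alpha=(\rho;(a_z)_{z\in S})$, where $\rho\in\Z$ and each $a_z\in\Z^I$ has sum $\rho$. We call $\rho$ the rank of $\alpha$, and we put
\[
q(\alpha)=2\rho^2-\sum_{z\in S}\big(\rho^2-|a_z|^2\big),\qquad
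\det\alpha=\prod_{z\in S}\ \prod_{(\xi,j)\in I}\xi^{\,a_z(\xi,j)} .
\]
The local system $V$ defines a class $\alpha(V)\in\Lambda$, with $q(\alpha(V))=2-d(V)$.

Following Crawley-Boevey \cite{cb}, we identify $(\Lambda,q)$ with the root lattice of the star-shaped graph having one leg of length $w-1$ for each $z\in S$. The coordinate at the center is $\rho$, and the $l$-th coordinate on the leg of $z$ is $a_z(i_{l+1})+\cdots+a_z(i_w)$. The Weyl group $W$ is generated by the permutations of the entries of each $a_z$ and by the \emph{central reflection}. The latter adds
\begin{equation}\label{eq:t}
t=\sum_{z\in S}\big(\rho-a_z(i_1)\big)-2\rho
\end{equation}
to $\rho$ and to every $a_z(i_1)$. Recall that a root with $q=0$ is imaginary, and that $W$ preserves the set of positive imaginary roots \cite[Chapter 5]{kac}.

We use two necessary conditions from the solution of the Deligne--Simpson problem.

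\begin{theorem}[Crawley-Boevey \cite{cb}, Crawley-Boevey and Hubery \cite{cbh}]\label{th:ds}
Suppose that $V$ is irreducible.
\begin{enumerate}
\item The class $\alpha(V)$ is a positive root.
\item The class $\alpha(V)$ is not of the form $e\beta$, with $e\geq2$ and $\beta$ a positive root such that $q(\beta)=0$ and $\det\beta=1$.
\end{enumerate}
\end{theorem}

Assertion (2) is a special case of the condition proved in \cite{cbh}: with $p=1-q/2$, one has $p(\alpha(V))>\sum p(\beta_i)$ for every nontrivial decomposition of $\alpha(V)$ into positive roots $\beta_i$ of determinant $1$. The extended Dynkin case was studied earlier by Kostov \cite{kostov}.

\subsection{Symmetries acting trivially on deformations}

Let $G$ be a finite group of automorphisms of $\P^1$. Let $V$ be an irreducible local system with $\gamma^*V\cong V$ for every $\gamma\in G$. These isomorphisms are unique up to scalars, so $G$ acts canonically on $\sEnd\,V$ and on its cohomology.

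\begin{proposition}\label{prop:symmetry}
Suppose that $d(V)=2$ and that $G$ acts trivially on $H^1(\P^1,\sEnd\,V)$. Then $|G|\leq4$.
\end{proposition}

\begin{proof}
Choose a $G$-invariant set $S$ containing the singular points of $V$ and the fixed points of all nontrivial elements of $G$. Let $\alpha=\alpha(V)$. It is a positive imaginary root, and it is \emph{invariant}, in the sense that $a_{\gamma z}=a_z$ for all $\gamma$ and $z$. Let $W_G\subset W$ be generated by the central reflection and by the permutations applied simultaneously at all points of a $G$-orbit. This group preserves invariance.

\emph{Step 1: divisibility at the fixed points.} Let $\gamma\in G$ have order $e\geq2$. An invariant irreducible representation of a normal subgroup with cyclic quotient extends to the whole group. Hence $V$ is the pull-back of a local system $\mF$ on the punctured curve $\P^1/\langle\gamma\rangle$. Since $\gamma$ acts trivially on $H^1(\P^1,\sEnd\,V)$, we have $d(\mF)=2$. By Proposition \ref{prop:criterion}, the multiplicity vectors of $\mF$ at the two branch points are invariant under the $e$-th roots of unity. Let $z$ be a fixed point of $\gamma$, and let $b$ be the multiplicity vector of $\mF$ at its image. Then
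\begin{equation}\label{eq:descent}
a_z(\eta^e,j)=e\,b(\eta,j)\qquad\text{for all }\eta\text{ and }j.
\end{equation}
Thus $\alpha$ has the following property:
\begin{itemize}
\item[$(*)$] if $z$ is fixed by an element of $G$ of order $e$, then $e$ divides every entry of $a_z$.
\end{itemize}
Permutations preserve $(*)$. So does the central reflection on invariant vectors. Indeed, $e$ divides $\rho$, it divides the terms of \eqref{eq:t} at the two fixed points, and every other orbit of $\langle\gamma\rangle$ has $e$ elements. Hence $e$ divides $t$. Therefore $(*)$ holds on the whole orbit $W_G\alpha$.

\emph{Step 2: reduction.} Every element of $W\alpha$ is a positive root. All its entries are nonnegative, because any entry can be moved to the position $i_w$, where it is a coordinate. In particular its rank is positive.

Choose $\alpha'=(\rho;(a'_z))$ of minimal rank in $W_G\alpha$, with the entries of each $a'_z$ in decreasing order. Put $m_z=a'_z(i_1)$. Minimality gives $t\geq0$, and clearly $|a'_z|^2\leq\rho\,m_z$. Hence
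\[
0=q(\alpha')\leq2\rho^2-\rho\sum_z(\rho-m_z)=-\rho\,t\leq0 .
\]
Equality holds throughout. So the nonzero entries of $a'_z$ are $k_z$ copies of $\rho/k_z$, for integers $k_z$ satisfying $\sum_z(1-1/k_z)=2$. The values $k_z>1$ form one of the lists
\[
(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).
\]
Let $\ell$ be the largest number in the list, and write $\rho=m\ell$. Then $\alpha'=m\nu$, where $\nu$ is the minimal imaginary root of an extended Dynkin subdiagram.

\emph{Step 3: the order of a nontrivial element of $G$ does not divide $m$.} Let $\gamma$, $e$ and $\mF$ be as in Step 1, and suppose that $e$ divides $m$. Then $\beta=\alpha/e$ is a Weyl translate of $(m/e)\nu$. It is thus a positive root with $q(\beta)=0$.

Let us compute $\det\beta$. A free orbit of $\langle\gamma\rangle$ contributes the determinant of the local monodromy of $\mF$ at its image. The product of the $e$-th roots of a number $\xi$ is $(-1)^{e-1}\xi$. By \eqref{eq:descent}, a fixed point therefore contributes the determinant of the local monodromy of $\mF$, multiplied by $(-1)^{(e-1)(\rk V)/e}$. There are two fixed points, so the signs cancel. The product of all local determinants of $\mF$ is $1$. Hence $\det\beta=1$, contradicting Theorem \ref{th:ds}(2).

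\emph{Step 4: conclusion.} The set $T=\{z\mid k_z>1\}$ has at least three points. So $G$ acts faithfully on $T$, preserving the numbers $k_z$. For the lists $(2,4,4)$ and $(2,3,6)$, this already gives $|G|\leq2$.

In the other two cases, let $\gamma\in G$ have prime order $e$, and let $z$ be a fixed point of $\gamma$. By $(*)$, $e$ divides $m\ell/k_z$. By Step 3, $e$ divides $\ell/k_z$. Since $k_z=\ell$ on $T$, we get $z\notin T$. Thus $G$ acts freely on $T$, and $|G|\leq|T|\leq4$.
\end{proof}

\subsection{The degree of the cover}

\begin{proof}[End of the proof of Theorem \ref{th:two}]
Assume (V). Let $\pi\colon Z\to Y$ be the Galois closure of $f$, with group $\Gamma$, and write $X=Z/H$. The ramification index $\tilde e_y$ of $\pi$ over $y$ is the least common multiple of the $e_x$ with $f(x)=y$. Hence it divides $s_y$. Since $\sum_y\delta(\mE_y)=2r^2$, the second inequality in \eqref{eq:sigma} gives
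\[
\sum_y\Big(1-\frac1{\tilde e_y}\Big)\leq\sum_y\Big(1-\frac1{s_y}\Big)\leq2 .
\]
By Riemann--Hurwitz, $g_Z\leq1$.

Suppose that $g_Z=1$. Then both inequalities are equalities, so $\tilde e_y=s_y$ and $\delta(\mE_y)=r^2(1-1/s_y)$ for all $y$. By Proposition \ref{prop:local}(2), every point is scalar for $\pi^*\mE$. The projective monodromy of $\pi^*\mE$ then factors through the abelian group $\pi_1(Z)$, which is excluded by hypothesis.

Hence $Z\cong\P^1$. By \eqref{eq:rational} we have $d(\pi^*\mE)=2$. By \eqref{eq:EP}, this means that
\begin{equation}\label{eq:chizero}
\chi(Z,\sEnd\,\pi^*\mE)=0 .
\end{equation}
The local system $\pi^*\mE$ may be reducible, so we pass to one of its constituents.

First we move $\mE$ to a general point of its component in the character variety. This preserves the local types and the irreducibility of $f^*\mE$, and it makes $\dim\End(\pi^*\mE)$ locally constant. By Clifford's theorem,
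\[
\pi^*\mE=\bigoplus_j V_j\otimes A_j ,
\]
where the $A_j$ are vector spaces and the $V_j$ are pairwise non-isomorphic irreducible local systems, permuted transitively by $\Gamma$. Since $f^*\mE$ is irreducible, $H$ also permutes them transitively. Let $G\subset\Gamma$ be the stabilizer of $V_1$. Then $\Gamma=HG$, and so
\[
n=[\Gamma:H]\leq|G| .
\]
It remains to check that $V_1$ and $G$ satisfy the hypotheses of Proposition \ref{prop:symmetry}.

Because $\dim\End(\pi^*\mE)$ is locally constant on a smooth parameter space, every endomorphism of $\pi^*\mE$ extends along every first order deformation of $\mE$. Therefore the image of $H^1(Y,\sEnd\,\mE)$ in
\[
H^1(Z,\sEnd\,\pi^*\mE)=\bigoplus_{j,l}H^1\big(Z,\sHom(V_j,V_l)\big)\otimes\Hom(A_j,A_l)
\]
commutes with $\prod_j\End(A_j)$. So it lies in $\bigoplus_jH^1(Z,\sEnd\,V_j)\otimes\mathrm{id}$. Its elements are $\Gamma$-invariant, hence determined by their first component. This gives
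\begin{equation}\label{eq:atleast}
\dim H^1(Z,\sEnd\,V_1)^G\geq2 .
\end{equation}

On the other hand, $\chi(Z,\sHom(\pi^*\mE,V_j))$ does not depend on $j$, so it vanishes by \eqref{eq:chizero}. For $j\neq1$, the local system $\sHom(V_j,V_1)$ has no cohomology in degrees $0$ and $2$. Its Euler characteristic is thus nonpositive. It follows that
\[
2-\dim H^1(Z,\sEnd\,V_1)=\chi(Z,\sEnd\,V_1)\geq0 .
\]
Comparing with \eqref{eq:atleast}, we find that $H^1(Z,\sEnd\,V_1)$ has dimension two and that $G$ acts trivially on it. In particular $\rk V_1\geq2$ and $d(V_1)=2$. Proposition \ref{prop:symmetry} gives $n\leq|G|\leq4$.
\end{proof}

\subsection{Examples}

The following dominant pairs of type (V) come from Fuchsian groups of genus zero. In each of them, Zariski density shows that $f^*\mE$ is irreducible and that the projective monodromy is not virtually abelian. The cover is branched exactly at the points of finite order.

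\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $r$ & signature & representation & Galois group of $f$\\
\hline
$2$ & $2$ & $(2,2,\infty,\infty)$ & standard & $\Z/2\Z$\\
$3$ & $3$ & $(3,3,\infty)$ & $\Sym^2$ & $\Z/3\Z$\\
$4$ & $2$ & $(2,2,2,\infty)$ & standard & $(\Z/2\Z)^2$\\
\hline
\end{tabular}
\end{center}

The first and last rows are the quadratic and quartic transformations mentioned in the Introduction.

For virtually abelian monodromy the degree is unbounded, as the classical example behind Picard's solutions of Painlev\'e VI shows. Let $C$ be an elliptic curve, and let $\mE$ be the direct image on $C/\pm1$ of a rank one local system $L$ of infinite order. Let $f$ be the map of degree $m^2$ induced on $C/\pm1$ by multiplication by $m$. Then $f^*\mE$ is the direct image of $L^m$. Both connections are irreducible, with four cone points of order two, so the pair is dominant.

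\section{Moduli spaces of parabolic bundles}\label{sec:parabolic}

In this last Section we deduce Theorem \ref{th:parabolic}. Twisting by a parabolic line bundle, we may assume that the parabolic degree is zero. Stable parabolic bundles then correspond to irreducible unitary local systems (see \cite{mehtaseshadri} and \cite{biquard}). The weights and their multiplicities give the eigenvalues of the local monodromies and their multiplicities.

Pull-back of parabolic bundles corresponds to pull-back of local systems. At a point with ramification index $e$, a weight $\mu$ is replaced by the fractional part of $e\mu$, and the integer parts are absorbed by elementary transformations. Scalar points are those with trivial flag. In rank two, cone points of order two are those where the two weights differ by $\frac12$.

\begin{proof}[Proof of Theorem \ref{th:parabolic}]
At a parabolic point with multiplicities $m_1,\ldots,m_k$, we have $\delta=r^2-\sum m_i^2$. This is twice the dimension of the corresponding flag variety. Hence, at a stable point with local system $\mE$, the moduli space of parabolic bundles has dimension $\frac12d(\mE)$.

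Suppose that $\Phi$ is dominant. Then the pull-back of some point of $\mB$ is stable. If $\mE$ is the local system of this point, both $f^*\mE$ and $\mE$ are irreducible. We have $d(\mE)\geq d(f^*\mE)\geq4$ by hypothesis, and $d(\mE)\leq d(f^*\mE)$ by Section \ref{sec:prelim}. So $(f,\mE)$ is a dominant pair with regular singularities. By Theorem \ref{th:large}, it is of type (I) or (II).

Conversely, these two maps are known to be dominant. In case (I), the target is the moduli space of rank two bundles with fixed determinant of even degree on a curve of genus two. It is isomorphic to $\P^3$ by \cite{nr}, and $\Phi$ is the hyperelliptic double cover described in \cite{heuloray}. In case (II), it is shown in \cite{vargas} that the source is a del Pezzo surface of degree four, the target is $\P^1\times\P^1$, and $\Phi$ is a double cover.
\end{proof}

\end{document}
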